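\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{On the Stability of Forced Oscillating Waves in Fluid Dynamics:\\
A Short Proof of a Theorem of Klak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a forced two-dimensional Navier--Stokes model, Klak showed that small
perturbations of a rapidly oscillating shear flow exist on a time interval
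independent of the wavelength, and follow a complete expansion with an initial
layer and an enhanced diffusion. We give a short proof of this theorem,
including the construction of the expansion. In suitable unknowns, the profiles
come from scalar heat equations. Existence and stability then follow together
from one contraction argument, based on two linear estimates. The proof works on
any bounded time interval and needs no relation between the two viscosities.
\end{abstract}

\section{Introduction}

This section sets up the problem of \cite{K}, states the results, and explains
where the proof differs from the original one.

\subsection{The equations}

Fix positive constants $\mu$, $\lambda$ and $C=(\gamma-1)/2$, and a smooth
function $h$ of mean zero on $\T=\R/\Z$. Let $(e_1,e_2)$ be the standard basis
of $\R^2$. For $\e\in\,]0,1]$, the model is the symmetrized isentropic system
\[
\begin{cases}
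\partial_tp+u\cdot\nabla_xp+Cp\dv_xu=0,\\
\partial_tu+u\cdot\nabla_xu+Cp\nabla_xp
=\mu\e^2\Delta_xu+\lambda\e^3\nabla_x\dv_xu-\mu\e^{-2}h''(x_1/\e^2)\,e_2 .
\end{cases}
\]
It has the stationary solution $p=0$, $u=h(x_1/\e^2)e_2$. Given integers $\nu$
and $M$, we study the perturbations
\[
p=\e^\nu q(t,\theta,y),\qquad u=h(\theta)e_2+\e^Mv(t,\theta,y),\qquad
(\theta,y)=(x_1/\e^2,\,x_2/\e)\in\T\times\R .
\]
The dependence of the unknowns on $\e$ is left implicit. From now on,
\begin{equation}\label{w}
w:=(v^1,\e v^2),\qquad \nabla:=(\partial_\theta,\partial_y),\qquad
\dv w:=\partial_\theta w^1+\partial_yw^2 .
\end{equation}
The equations for $(q,v)$ are
\begin{equation}\label{sys}
\cL_0(q,v)=0,\qquad
\cL^a(v)+C\e^{2\nu-M-2}\,q\,(\partial_\theta q,\,\e\partial_yq)=0,
\end{equation}
where
\begin{align*}
\cL_0(q,v)&:=\partial_tq+\e^{-1}h\,\partial_yq+B(w,q),\qquad
B(w,q):=\e^{M-2}(w\cdot\nabla q+Cq\dv w),\\
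\cL^a(v)&:=\partial_tv+\e^{-1}h\,\partial_yv+\e^{-2}h'v^1e_2+\e^{M-2}w\cdot\nabla v\\
&\qquad-\mu(\e^{-2}\partial_\theta^2+\partial_y^2)v
-\lambda(\e^{-1}\partial_\theta,\partial_y)\dv w .
\end{align*}

\subsection{The functional framework}

\subsubsection{Sobolev spaces}

Set $D:=(\e\partial_\theta,\partial_y)$. On $H^n=H^n(\T\times\R)$ we use the
usual norm and an anisotropic one:
\[
\|f\|_n^2:=\sum_{|\alpha|\le n}\|\partial^\alpha f\|_{L^2}^2,\qquad
\|f\|_{n,\e}^2:=\sum_{|\alpha|\le n}\|D^\alpha f\|_{L^2}^2,\qquad
\|f\|_{n,\e}\le\|f\|_n\le\e^{-n}\|f\|_{n,\e}.
\]
The scalar product of the first is $\langle\cdot,\cdot\rangle_n$. The second is
equivalent, uniformly in $\e$, to the norm of $H^n_{(1,\e)}$ in \cite{K}. We put
$H^\infty:=\bigcap_nH^n$.

\subsubsection{Families of functions}

Let $\cS:=C^\infty([0,\infty[\,;H^\infty)$. Let $\cF$ be the set of $f\in\cS$
such that $e^{\delta\tau}\|f(\tau)\|_n$ is bounded for all $n$ and all
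$\delta<\mu$. The class $\cF$ is stable under products, space derivatives, and
multiplication by smooth functions of $\theta$ or by polynomials in $\tau$ with
coefficients in $H^\infty$.

Once $T>0$ is fixed, a function of $(t,\theta,y)$ is called \emph{smooth} if it
lies in $C^\infty([0,T];H^\infty)$, and
\[
|w|_n:=\sup_{[0,T]}\|w\|_n+\|w\|_{L^2(0,T;H^{n+1})}.
\]
Constants hidden in $\lesssim$ may depend on $T$, the parameters and the data,
but never on $\e$. We write $\lesssim_\rho$ if they also depend on a number
$\rho$. Finally, $f=O(\e^k)$ means that $\sup_{[0,T]}\|f\|_n\lesssim\e^k$ for
all $n$ and $T$.

\subsubsection{Decomposition of a periodic function}

Let $\Pi f:=\int_\T f\,d\theta$. When $\Pi f=0$, the primitive of $f$ with mean
zero is $\partial_\theta^{-1}f$.

\subsection{Main statements}

Throughout, $M\ge3$ and $N\ge0$ are integers. The initial data are
\begin{equation}\label{data}
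q(0)=\sum_{k=0}^{N+1}\e^kq_k^0,\qquad v(0)=\sum_{k=0}^{N+1}\e^kv_k^0,\qquad
q_k^0,\ v_k^0\in H^\infty .
\end{equation}

\subsubsection{Construction of approximate solutions}

\begin{proposition}\label{Pv}
There are slow profiles $v_k^s\in\cS$ and fast profiles $v_k^f\in\cF$,
independent of $\e$, such that
\[
v^a(t):=\sum_{k=0}^{N+1}\e^k\bigl(v_k^s(t)+v_k^f(t/\e^2)\bigr)
\]
has the initial value in \eqref{data} and satisfies $\cL^a(v^a)=O(\e^N)$. Each
component of $\Pi v_k^s$ solves a heat equation
\[
(\partial_t-\mu_*\partial_y^2)\,a=S,\qquad
\mu_*:=\mu+\mu^{-1}\,\Pi\bigl((\partial_\theta^{-1}h)^2\bigr).
\]
The source $S$ is determined by the $v_j^s$ with $j<k$ and, for the second
component, by $v_k^{s1}$.
\end{proposition}

\begin{proposition}\label{Pq}
Let $q_k^\e$ solve $\cL_0(q_k^\e,v^a)=0$ with $q_k^\e(0)=q_k^0$. Then
$\sup_{[0,T]}\|q_k^\e\|_{n,\e}\lesssim1$ for all $n$ and $T$. The sum
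$q^a:=\sum_{k=0}^{N+1}\e^kq_k^\e$ has the initial value in \eqref{data} and
solves $\cL_0(q^a,v^a)=0$.
\end{proposition}

\subsubsection{Existence and stability result}

For fixed $\e$, \eqref{sys} is a symmetric hyperbolic system with an added
nonnegative viscosity with constant coefficients. As in \cite{K}, the lifespan is
defined by the classical local theory (see \cite{VK} and \cite[Chapter 2]{M}).
The problem \eqref{sys}--\eqref{data} has a unique maximal solution
$(q^e,v^e)\in C([0,T_\e[\,;H^\infty)$. It agrees with any solution continuous in
$H^3$ as long as both exist, and its $H^3$ norm is unbounded if $T_\e<\infty$.
We use this only to identify $(q^e,v^e)$ with the solution that we build.

\begin{theorem}[Existence and stability]\label{main}
Let $\mu,\lambda>0$ and $m,\nu,M,N,R\in\N$. Set $r:=m+3$ and
$\sigma:=2\nu-M-r-5/2$, and assume
\[
M\ge3,\qquad R\le\min(N,\sigma).
\]
For every $T>0$ there is $\e_0>0$ such that, for $\e\in\,]0,\e_0]$, we have
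$T_\e>T$ and
\begin{equation}\label{err}
\sup_{[0,T]}\Bigl(\|q^e-q^a\|_{r,\e}+\|v^{e1}-v^{a1}\|_r
+\e\|v^{e2}-v^{a2}\|_r\Bigr)\lesssim\e^N+\e^{\sigma+1}.
\end{equation}
In particular, if $(q^e,v^e)=(q^a,v^a)+\e^R(q^R,v^R)$, then
$\|q^R\|_{m+3,\e}$, $\|v^{1R}\|_{m+3}$ and $\|\e v^{2R}\|_{m+3}$ are bounded
uniformly in $t\in[0,T]$ and $\e\in\,]0,\e_0]$.
\end{theorem}

The condition on $R$ is the condition $w_m\ge0$ of \cite[Theorem 1.4]{K}. That
theorem gives the lifespan bound and the last assertion for some $T>0$, under the
further hypotheses $\lambda<4\mu$ and $M\ge7/2$. Of $v^a$, our proof uses only
its smoothness, its initial value, and the bounds $v^a=O(1)$ and
$\cL^a(v^a)=O(\e^N)$. It therefore applies to the approximate solution of
\cite{K} as well.

\subsection{The context}

\subsubsection{Historical comments}

The closest work is Klak's paper \cite{K}, and we know of no other approach to
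its theorem. Besides the problem and the form of the expansion, we take from it
the unknown $w$, the anisotropic norms, the absorption of singular terms by the
viscosity after an integration by parts, and the use of parabolic smoothing to
control the pressure. Klak also suggested that $M\ge3$ should suffice. He
constructs profiles for $M=2$ too; that case lies outside his theorem and is not
considered here.

The coefficient $\mu_*$ is the shear dispersion coefficient of Taylor and Aris
\cite{T,A}; see \cite{BCW} for a rigorous study of the linear scalar problem.
Section~\ref{S2} follows the classical Hilbert expansion with an initial layer,
as used for diffusion limits of transport equations \cite{BLP}. Iterating with a
bound in a high norm and a contraction in a lower one is a standard device for
quasilinear systems \cite{Ka,M}.

\subsubsection{Heuristic description}

There are two simplifications.

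The first is to construct the expansion in the unknown $w$, which \cite{K}
introduces only for the energy estimates. For $v$, the leading operator is a
non-selfadjoint matrix, and \cite{K} is led to two triangular $4\times4$ systems.
For $w$, it is just $-\mu\partial_\theta^2$. Indeed, with
$\Gamma:=(\e^{-1}\partial_\theta,\e\partial_y)$,
\begin{gather}
(\cL^a_1,\e\cL^a_2)(v)=\partial_tw+\cA w+\e^{M-2}w\cdot\nabla w,\label{weq}\\
\cA w:=-\mu(\e^{-2}\partial_\theta^2+\partial_y^2)w
+\e^{-1}(h\,\partial_yw+h'w^1e_2)-\lambda\Gamma\dv w.\notag
\end{gather}
Moreover, the homogenized operator of $\cA$ is exactly the scalar operator
$-\mu_*\partial_y^2$ (Lemma~\ref{cell}).

The second is to treat the pressure as a Lipschitz function of the velocity. The
hypothesis on $\nu$ leaves enough room to bound the velocity with one more
derivative than the theorem asks for. The Picard iteration then contracts in the
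very norm of the theorem, on all of $[0,T]$. Started at the approximate solution,
it converges to the exact one, and the error is at most twice the first step.
This replaces the nonlinear remainder system, the two inductions on the number of
derivatives, and the bootstrap of \cite{K}.

\subsubsection{Contents}

Section~\ref{S2} proves Propositions~\ref{Pv} and~\ref{Pq}, the latter by a
linear transport estimate. Section~\ref{S3} proves a linear parabolic estimate,
and then Theorem~\ref{main}. We freely use the classical fact that, for fixed
$\e$, linear transport equations and linear parabolic systems whose coefficients
are bounded with all their derivatives have a unique smooth solution for
$H^\infty$ data and smooth sources. All bounds uniform in $\e$ are proved below.

\section{Construction of the approximate solutions}\label{S2}

\subsection{Approximate velocity}

Multiplied by $\e^2$, the right side of \eqref{weq} becomes
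\[
E(w):=\e^2\partial_tw+(A_0+\e A_1+\e^2A_2+\e^3A_3)w+\e^Mw\cdot\nabla w,
\]
where
\begin{align*}
A_0&=-\mu\partial_\theta^2,&
A_1w&=h\,\partial_yw+h'w^1e_2-\lambda(\partial_\theta\dv w)e_1,\\
A_2&=-\mu\partial_y^2,&
A_3w&=-\lambda(\partial_y\dv w)e_2 .
\end{align*}
Let $K:=-\mu^{-1}\partial_\theta^{-2}(I-\Pi)$, so that $A_0K=KA_0=I-\Pi$.

\begin{lemma}[Homogenization]\label{cell}
If $a=(a^1,a^2)$ does not depend on $\theta$, then
\[
\Pi A_1a=0,\qquad (A_2-\Pi A_1KA_1)a=-\mu_*\partial_y^2a .
\]
\end{lemma}

\begin{proof}
Put $h_j:=\partial_\theta^{-j}h$. The function $A_1a=h\,\partial_ya+h'a^1e_2$ has
mean zero, and $-\mu KA_1a=h_2\,\partial_ya+h_1a^1e_2$. Since
$\Pi\partial_\theta=0$, the $\lambda$ term does not contribute to $\Pi A_1$. Thus
\[
-\mu\,\Pi A_1KA_1a=\Pi(hh_2)\,\partial_y^2a+\Pi(hh_1+h'h_2)\,\partial_ya^1e_2 .
\]
Here $\Pi(hh_2)=-\Pi(h_1^2)$, while $hh_1+h'h_2=(hh_2)'$ has mean zero.
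\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pv}]
$\circ$ \emph{The profile equations.} We solve $E(w)=0$ with a formal series
$\sum_{k\ge0}\e^k(w_k^s(t)+w_k^f(\tau))$, where $\tau=t/\e^2$. Profiles of
negative index are zero. The initial conditions are
\begin{equation}\label{ini}
w_k^s(0)+w_k^f(0)=w_k^0:=(v_k^{0,1},v_{k-1}^{0,2}),
\end{equation}
with $v_k^0:=0$ for $k<0$ and $k>N+1$. The purely slow terms of order $\e^k$ give
\begin{equation}\label{slow}
A_0w_k^s+A_1w_{k-1}^s+(\partial_t+A_2)w_{k-2}^s
=F_k:=-A_3w_{k-3}^s-\sum_{i+j=k-M}w_i^s\cdot\nabla w_j^s .
\end{equation}
In products with a fast profile, we expand the slow series at $t=0$. It becomes
$\sum_i\e^iP_i(\tau)$, with
$P_i:=\sum_{2l\le i}\frac{\tau^l}{l!}\partial_t^lw_{i-2l}^s(0)$. The remaining
terms of order $\e^k$ then give
\begin{equation}\label{fast}
(\partial_\tau+A_0)w_k^f=G_k:=-\sum_{j=1}^3A_jw_{k-j}^f
-\sum_{i+j=k-M}\bigl((w_i^f+P_i)\cdot\nabla w_j^f+w_i^f\cdot\nabla P_j\bigr).
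\end{equation}
Since $M\ge3$, the sources $F_k$, $F_{k+1}$, $F_{k+2}$ and $G_k$ involve only
profiles of index less than $k$.

Write $w_k^s=a_k+b_k$ with $a_k=\Pi w_k^s$. The part of \eqref{slow} with mean
zero reads
\begin{equation}\label{b}
b_k=K\bigl(F_k-A_1w_{k-1}^s-(\partial_t+A_2)w_{k-2}^s\bigr).
\end{equation}
In particular $b_0=0$. So the mean of \eqref{slow} holds automatically at orders
$0$ and $1$, by Lemma~\ref{cell}. At order $k+2$ it reads
$\Pi A_1b_{k+1}+(\partial_t+A_2)a_k=\Pi F_{k+2}$. Given \eqref{b} for $b_{k+1}$,
Lemma~\ref{cell} shows that this is equivalent to
\begin{equation}\label{a}
(\partial_t-\mu_*\partial_y^2)a_k
=\Pi F_{k+2}-\Pi A_1K\bigl(F_{k+1}-A_1b_k-(\partial_t+A_2)w_{k-1}^s\bigr).
\end{equation}
Hence \eqref{slow} holds for all $k$ as soon as \eqref{b} and \eqref{a} do.

\smallskip
$\circ$ \emph{Solving them.} Suppose that $w_j^s\in\cS$ and $w_j^f\in\cF$ are
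known for $j<k$, so that $G_k\in\cF$. Define $b_k\in\cS$ by \eqref{b}, and set
\[
w_k^f(\tau):=e^{-\tau A_0}\bigl((I-\Pi)w_k^0-b_k(0)\bigr)
+\int_0^\tau e^{-(\tau-\tau')A_0}(I-\Pi)G_k\,d\tau'
-\int_\tau^\infty\Pi G_k\,d\tau' .
\]
This solves \eqref{fast}. It lies in $\cF$, because $e^{-\tau A_0}$ has norm
$e^{-4\pi^2\mu\tau}$ on $(I-\Pi)H^n$. Finally, let $a_k\in\cS$ solve the heat
equation \eqref{a} with $a_k(0)=\Pi(w_k^0-w_k^f(0))$. Then \eqref{ini} holds.

\smallskip
$\circ$ \emph{The residual.} Let
$W_n:=\sum_{k\le n}\e^k(w_k^s(t)+w_k^f(t/\e^2))$. In each term of $E(W_n)$ that
has both a slow and a fast factor, replace the slow factor by its Taylor
polynomial of degree $n$ at $t=0$, and write $t=\e^2\tau$. The error is
$O(\e^{2n+2})$, because $t^{n+1}e^{-\delta t/\e^2}\lesssim\e^{2n+2}$ for
$\delta>0$. What remains is a polynomial in $\e$ with coefficients of the form
$f(t)+g(t/\e^2)$, where $f\in\cS$ and $g\in\cF$. The coefficients of order at
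most $n$ vanish by \eqref{slow} and \eqref{fast}. Therefore
\begin{equation}\label{res}
E(W_n)=O(\e^{n+1}).
\end{equation}

$\circ$ \emph{Return to $v$.} At step $k=0$ all sources vanish, and so does the
second component of $w_0^0$. Hence $w_0^{s2}=w_0^{f2}=0$. Define
$v_k^s:=(w_k^{s1},w_{k+1}^{s2})$ and $v_k^f:=(w_k^{f1},w_{k+1}^{f2})$. Then $v^a$
has the required initial value, \eqref{a} gives the heat equations, and
\[
w^a:=(v^{a1},\e v^{a2})
=W_{N+2}-\e^{N+2}\bigl(w_{N+2}^{s1}(t)+w_{N+2}^{f1}(t/\e^2)\bigr)e_1 .
\]
The operator $\e^2\partial_t+A_0$ acts componentwise, and every other term of $E$
carries a factor $\e$. By \eqref{res}, the first component of $E(w^a)$ is thus
$O(\e^{N+2})$ and the second is $O(\e^{N+3})$. Since
$E(w^a)=(\e^2\cL_1^a,\e^3\cL_2^a)(v^a)$, we obtain $\cL^a(v^a)=O(\e^N)$.
\end{proof}

\subsection{The case of the pressure}

\begin{lemma}[Products]\label{prod}
For $n\ge3$ and $|\alpha|\le n$,
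\begin{align}
\|fg\|_{n,\e}&\lesssim\e^{-1/2}\|f\|_{n,\e}\|g\|_{n,\e},\label{p1}\\
\|D^\alpha(fg)-fD^\alpha g\|_0&\lesssim\|f\|_{n+1}\|g\|_{n-1,\e}.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Since $\sum_{j\in\Z}\int_\R(1+\e^2j^2+\xi^2)^{-2}d\xi\lesssim\e^{-1}$, Fourier
inversion gives $\|f\|_{L^\infty}\lesssim\e^{-1/2}\|f\|_{2,\e}$. In each Leibniz
term $D^\beta f\,D^{\alpha-\beta}g$, one factor carries at most $n-2$
derivatives. Bounding it in $L^\infty$ proves \eqref{p1}.

In \eqref{p2} only terms with $\beta\ne0$ occur. If $|\beta|<n$, use
$\|D^\beta f\|_{L^\infty}\lesssim\|f\|_{n+1}$. If $|\beta|=n$, then
$\beta=\alpha$, and the one-dimensional Sobolev inequality gives
\[
\|g\,D^\alpha f\|_0\le\|D^\alpha f\|_{L^\infty_\theta L^2_y}\,
\|g\|_{L^2_\theta L^\infty_y}
\lesssim\|f\|_{n+1}\bigl(\|g\|_0+\|\partial_yg\|_0\bigr).\qedhere
\]
\end{proof}

We have $B(w,q)=U\cdot Dq+C\e^{M-2}q\dv w$ with $U:=\e^{M-3}(w^1,\e w^2)$. Apply
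\eqref{p2} to the first term and \eqref{p1} to the second. As $M\ge3$, we get,
for $n\ge3$ and $|\alpha|\le n$,
\begin{equation}\label{B1}
\|D^\alpha B(w,q)-U\cdot DD^\alpha q\|_0\lesssim\|w\|_{n+1}\|q\|_{n,\e}.
\end{equation}
Since $\|U\|_{L^\infty}\lesssim\|w\|_2$, it follows that
\begin{equation}\label{B2}
\|B(w,q)\|_{n,\e}\lesssim\|w\|_{n+1}\|q\|_{n+1,\e}.
\end{equation}

\begin{lemma}[Transport estimate]\label{transp}
Let $n\ge3$, and let $w,q,f$ be smooth with $|w|_n\le\rho$ and
$\partial_tq+\e^{-1}h\,\partial_yq+B(w,q)=f$. Then
\[
\sup_{[0,T]}\|q\|_{n,\e}\lesssim_\rho\|q(0)\|_{n,\e}+\int_0^T\|f\|_{n,\e}\,dt .
\]
\end{lemma}

\begin{proof}
Apply $D^\alpha$, $|\alpha|\le n$, and take the $L^2$ product with $D^\alpha q$.
A derivative $\e\partial_\theta$ falling on $h$ cancels the factor $\e^{-1}$, so
$\|[D^\alpha,\e^{-1}h]\partial_yq\|_0\lesssim\|q\|_{n,\e}$. The vector field
$\e^{-1}h\,\partial_y+U\cdot D$ has divergence $\e^{M-2}\dv w$, whose supremum is
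$\lesssim\|w\|_{n+1}$. With \eqref{B1}, this gives
\[
\frac{d}{dt}\|q\|_{n,\e}^2\lesssim
(1+\|w\|_{n+1})\|q\|_{n,\e}^2+\|f\|_{n,\e}\|q\|_{n,\e}.
\]
Since $\int_0^T\|w\|_{n+1}dt\le\rho\sqrt T$, Gronwall's lemma concludes.
\end{proof}

Proposition~\ref{Pq} is the case $w=w^a$, $f=0$, because $w^a=O(1)$.

\section{Energy estimates}\label{S3}

Fix $T>0$ and assume the hypotheses of Theorem~\ref{main}. By \eqref{weq}, the
velocity equation in \eqref{sys} is equivalent to
\begin{equation}\label{wsys}
\partial_tw+\cA w=-\e^{M-2}w\cdot\nabla w
-\Gamma\bigl(\tfrac C2\,\e^{2\nu-M-1}q^2\bigr).
\end{equation}

\subsection{Energy estimates for the velocity}

\begin{proposition}\label{parab}
Let $n\in\N$ and $\e\le\min(1,\mu/(2\lambda))$. For smooth $f,g$ and an initial
value in $H^\infty$, the equation $\partial_tz+\cA z=f+\Gamma g$ has a unique
smooth solution, and
\[
|z|_n\lesssim\|z(0)\|_n+\|f\|_{L^2(0,T;H^n)}+\|g\|_{L^2(0,T;H^n)} .
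\]
\end{proposition}

\begin{proof}
Let $\kappa:=(2\lambda/\mu)^2$, so that $\kappa\e^2\le1$. We use the scalar
product
\[
(z,\tilde z)_\kappa:=\langle z^1,\tilde z^1\rangle_n
+\kappa\langle z^2,\tilde z^2\rangle_n,
\]
which is equivalent to $\langle\cdot,\cdot\rangle_n$. Set
$d_i^2:=\|\e^{-1}\partial_\theta z^i\|_n^2+\|\partial_yz^i\|_n^2$ and
$d^2:=d_1^2+\kappa d_2^2$. The $\mu$ term of $\cA$ contributes $\mu d^2$ to
$(\cA z,z)_\kappa$. There are three other terms.

\smallskip
$\circ$ \emph{The second viscosity.} With $a:=\e^{-1}\partial_\theta z^1$ and
$b:=\partial_yz^2$, an integration by parts gives
\[
-\lambda(\Gamma\dv z,z)_\kappa=\lambda\langle\e a+b,\,a+\kappa\e b\rangle_n
\ge-\lambda(1+\kappa\e^2)d_1d_2\ge-\mu\sqrt\kappa\,d_1d_2\ge-\tfrac\mu2d^2 .
\]

$\circ$ \emph{The transport.} The operator $h\,\partial_y$ is skew-symmetric on
$L^2$, and it commutes with $\partial^\alpha$ unless $\partial^\alpha$ contains a
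$\theta$ derivative. Hence
\[
|\langle\e^{-1}h\,\partial_yz^i,z^i\rangle_n|
\le\sum_{|\alpha|\le n,\ \alpha_1\ge1}
\|[\partial^\alpha,h]\partial_yz^i\|_0\,\|\e^{-1}\partial^\alpha z^i\|_0
\lesssim\|z\|_n\,d .
\]

$\circ$ \emph{The coupling.} Writing
$h'z^1=\partial_\theta(hz^1)-h\,\partial_\theta z^1$, we get
\[
|\langle\e^{-1}h'z^1,z^2\rangle_n|
\le|\langle hz^1,\e^{-1}\partial_\theta z^2\rangle_n|
+|\langle h\,\e^{-1}\partial_\theta z^1,z^2\rangle_n|\lesssim\|z\|_n\,d .
\]

Together these give the G\aa rding inequality
$(\cA z,z)_\kappa\ge\frac\mu4d^2-c\|z\|_n^2$, with $c$ independent of $\e$. In
particular the system is parabolic, hence uniquely solvable. An integration by
parts also gives $|(\Gamma g,z)_\kappa|\lesssim\|g\|_n\,d$. Therefore
\[
\frac{d}{dt}(z,z)_\kappa+\frac\mu4d^2\lesssim\|z\|_n^2+\|f\|_n^2+\|g\|_n^2 .
\]
Since $\|z\|_{n+1}\lesssim\|z\|_n+d$, Gronwall's lemma concludes.
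\end{proof}

\subsection{Control over the pressure}

For smooth $w$, let $Q(w)$ be the solution $q$ of
\[
\partial_tq+\e^{-1}h\,\partial_yq+B(w,q)=0
\]
with the initial value in \eqref{data}. Thus $q^a=Q(w^a)$. Set
$g(w):=\frac C2\e^{2\nu-M-1}Q(w)^2$.

\begin{proposition}\label{lip}
If $w,\tilde w$ are smooth and $|w|_{r+1},|\tilde w|_{r+1}\le\rho$, then,
uniformly on $[0,T]$,
\begin{gather}
\|Q(w)\|_{r+1,\e}\lesssim_\rho1,\qquad
\|Q(w)-Q(\tilde w)\|_{r,\e}\lesssim_\rho|w-\tilde w|_r,\label{Q}\\
\|g(w)\|_{r+1}\lesssim_\rho\e^\sigma,\qquad
\|g(w)\|_r\lesssim_\rho\e^{\sigma+1},\qquad
\|g(w)-g(\tilde w)\|_r\lesssim_\rho\e^{\sigma+1}|w-\tilde w|_r .\label{g}
\end{gather}
\end{proposition}

\begin{proof}
The first bound is Lemma~\ref{transp} with $n=r+1$. The difference
$Q(w)-Q(\tilde w)$ vanishes at $t=0$ and solves the equation of that lemma with
$f=B(\tilde w-w,Q(\tilde w))$. By \eqref{B2} and the first bound,
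$\|f\|_{r,\e}\lesssim_\rho\|w-\tilde w\|_{r+1}$. The lemma with $n=r$ gives the
second bound.

Next, $2\nu-M-1=\sigma+r+3/2$. So \eqref{p1} and
$\|\cdot\|_n\le\e^{-n}\|\cdot\|_{n,\e}$ yield
\[
\e^{2\nu-M-1}\|\varphi\psi\|_n\lesssim
\e^{\sigma+r+1-n}\|\varphi\|_{n,\e}\|\psi\|_{n,\e},\qquad n\in\{r,r+1\}.
\]
To obtain \eqref{g}, take $\varphi=\psi=Q(w)$, and then
$\varphi,\psi=Q(w)\pm Q(\tilde w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Note that $\sigma\ge1/2$, because $\sigma\ge R\ge0$ and $\sigma\in\frac12+\Z$.
Let $\e$ be as in Proposition~\ref{parab}. For smooth $w$, let $\Phi(w)$ be the
smooth solution $z$ of
\[
\partial_tz+\cA z=-\e^{M-2}w\cdot\nabla w-\Gamma g(w),\qquad z(0)=w^a(0).
\]
For $n\ge2$ the space $H^n$ is an algebra, so
$\|w\cdot\nabla\tilde w\|_{L^2(0,T;H^n)}\lesssim|w|_n|\tilde w|_n$. Recall also
that $\e^{M-2}\le\e$. If $|w|_{r+1},|\tilde w|_{r+1}\le\rho$,
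Proposition~\ref{parab} and \eqref{g} therefore give
\begin{align*}
|\Phi(w)|_{r+1}&\le c_0+c_\rho(\e+\e^\sigma),\\
|\Phi(w)-\Phi(\tilde w)|_r&\le c_\rho(\e+\e^{\sigma+1})\,|w-\tilde w|_r .
\end{align*}
Neither constant depends on $\e$, and $c_0$, which comes from the initial value,
does not depend on $\rho$. Fix $\rho:=c_0+1+\sup_\e|w^a|_{r+1}$, and then $\e_0$
so small that $c_\rho(\e_0+\e_0^\sigma)\le1/2$. For $\e\le\e_0$, the map $\Phi$
preserves the set of smooth $w$ with $|w|_{r+1}\le\rho$, and it is
$\frac12$-Lipschitz there for $|\cdot|_r$. This set contains $w^a$.

By \eqref{weq}, the first step $z=\Phi(w^a)-w^a$ solves
\[
\partial_tz+\cA z=-(\cL_1^a,\e\cL_2^a)(v^a)-\Gamma g(w^a),\qquad z(0)=0 .
\]
Propositions~\ref{Pv} and~\ref{parab} and \eqref{g} give
$|z|_r\lesssim\e^N+\e^{\sigma+1}$. The iterates $w^{(j)}:=\Phi^j(w^a)$ satisfy
$|w^{(j+1)}-w^{(j)}|_r\le2^{-j}|z|_r$. Hence they converge for $|\cdot|_r$ to some
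$w$. By \eqref{Q}, the pressures $Q(w^{(j)})$ converge in $C([0,T];H^r)$ to some
$q$, and
\[
|w-w^a|_r+\sup_{[0,T]}\|q-q^a\|_{r,\e}\lesssim|z|_r\lesssim\e^N+\e^{\sigma+1}.
\]
For fixed $\e$, convergence in $C([0,T];H^r)$ with $r\ge3$ lets us pass to the
limit in the equations defining $Q$ and $\Phi$. So $(q,w)$ solves the transport
equation and \eqref{wsys}. In other words, $q$ and $v=(w^1,\e^{-1}w^2)$ solve
\eqref{sys}--\eqref{data} in $C([0,T];H^r)$. Consequently $T_\e>T$ and
$(q,v)=(q^e,v^e)$ on $[0,T]$. The last display gives \eqref{err}, whose right
side is at most $2\e^R$. \qed

\begin{remark}
For the profiles of Section~\ref{S2}, the family $v^{2R}$ is itself bounded in
$H^{m+3}$. Indeed, apply \eqref{err} with $N+1$ in place of $N$, taking
$q^0_{N+2}=0$ and $v^0_{N+2}=0$. The exact solution is unchanged and $v^a$ changes
by $O(\e^{N+2})$. Hence $\|v^{e2}-v^{a2}\|_r\lesssim\e^N+\e^\sigma\lesssim\e^R$.
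\end{remark}

\end{document}
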